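\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thmIntro}{Theorem}
\newtheorem{propositionIntro}[thmIntro]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Product sets and fields in the free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sklinos' theorem that the theory of nonabelian free groups interprets no infinite field. We deduce it from a lower bound for the size of product sets in interpretable groups.
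\end{abstract}

\section{Introduction}

Answering a question of Tarski, Sela \cite{Sela6} and Kharlampovich--Myasnikov \cite{KM06} showed that all nonabelian free groups have the same first-order theory. Sela later proved that this theory is stable \cite{Sela8}, and Pillay conjectured that it interprets no infinite field \cite{Pillay}. Byron and Sklinos ruled out definable fields \cite{BS}, and Sklinos proved the conjecture in full \cite{Sklinos}. We give a simpler proof of his theorem.

\begin{thmIntro}[Sklinos]\label{Main}
No infinite field is interpretable, with or without parameters, in any model of the theory of nonabelian free groups.
\end{thmIntro}

Fix a free group $\F$ of rank two and a basis for it. By Sela's elimination of imaginaries, each element $a$ of an interpretable set has \emph{codes}, which are tuples from $\F$ forming one class of an explicit equivalence relation (Section \ref{Imag}). Let $\ell(a)$ be two plus the total length of a shortest code of $a$. We prove the following.

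\begin{thmIntro}\label{Growth}
Let $A$ be a set interpretable in $\F$.
\begin{itemize}
\item[(i)] For every definable map $f:A^n\to A$ there is $C$ such that $\ell(f(a_1,\dots,a_n))\le C\max_i\ell(a_i)$ for all $a_1,\dots,a_n\in A$.
\item[(ii)] For every definable group law on $A$ there is $C$ such that, if $V\subseteq A$ is finite and $\ell\le L$ on $V$, where $L\ge2$, then
$$|V\cdot V|\ \ge\ |V|^2/L^C.$$
\end{itemize}
\end{thmIntro}

The two parts are incompatible with a field structure. In characteristic zero, for example, the set $V=\{0,1,\dots,2^{2^j}\}$ is reached from $\{0,1,2\}$ in $j$ rounds of the operation $ab+c$. By (i) we may take $L$ exponential in $j$, while (ii) gives $|V|\le 2L^C$.

The proof in \cite{Sklinos} is a dichotomy. In one case the set is internal to centralizers, and is handled by the one-basedness of centralizers \cite{BS} and geometric stability theory. In the other, an implicit function theorem for imaginaries is applied to many copies of a tower, the copies are symmetrized and permuted, and each basic equivalence relation is analysed by normal forms. The absence of the finite cover property \cite{NFCP} then carries the result to all models. None of these steps is needed here. Sklinos' argument also shows that interpretable Abelian groups are internal to centralizers, and we do not reprove that statement.

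Like \cite{Sklinos}, we rely on Sela's general theory. We use stability and the equationality of Diophantine sets \cite{Sela8}, elimination of imaginaries and envelopes (both from the preprint \cite{Sela9}, and both also used in \cite{Sklinos}), and the basic properties of solid limit groups and test sequences \cite{Sela1,Sela2}. What we use is stated as Facts in Sections \ref{MT} and \ref{Towers}.

Several ideas come from earlier work. The use of envelopes to reduce an algebraic tuple to the base of a tower is due to Sela \cite{Sela9} and was developed in \cite{BS}. Following single letters through a solution is a standard method for word equations \cite{PR}, and Lemma \ref{Powers}(c) adapts Bulitko's bound on the exponent of periodicity (see \cite{Diekert}). Repeated subwords were used to study definable sets by Bestvina--Feighn and in \cite{KM13}. Playing word length against algebraic growth is how infinite fields are excluded from automatic structures \cite{KNRS}; for counting as an obstruction to interpreting fields see also \cite{CS}. For $A=\F$ with its own multiplication, a sharper form of Theorem \ref{Growth}(ii) is due to Saks and Yehuda \cite{SY}. Guirardel and Perin \cite{GP} use a different length argument to classify the connected groups whose law is a word map.

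\section{Overview}

The source of Theorem \ref{Growth}(ii) is the following observation.

\begin{propositionIntro}[The counting argument]\label{Counting}
Let $V$ be a finite subset of a group and let $P\subseteq V\times V$ satisfy $|P|\ge |V|^2/N$. Suppose that $f,g$ are functions on $V$ such that, for all $(a,b),(a',b')\in P$,
$$ab=a'b'\quad\Longleftrightarrow\quad f(a)=f(a')\ \text{ and }\ g(b)=g(b').$$
Then $|V\cdot V|\ge |V|^2/(4N^2)$.
\end{propositionIntro}

\begin{proof}
Call a value of $f$ \emph{popular} if it has more than $2N$ preimages. There are at most $|V|/(2N)$ popular values. A pair $(a,b)\in P$ is determined by $f(a)$ and $b$, since these determine $ab$. Hence at most $|V|^2/(2N)$ pairs in $P$ have $f(a)$ popular, and at least $|V|^2/(2N)$ do not. For a pair of the second kind, the product $ab$ determines $f(a)$, which leaves at most $2N$ choices for $a$, and so for the pair.
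\end{proof}

Suppose, for instance, that $V\subseteq\F$ consists of words of length at most $L$. Let $P$ be the set of pairs with the most common value of $(|a|,|b|,|ab|)$, so that we may take $N=(L+1)^3$. On $P$ the amount of cancellation is constant. The proposition applies with $f(a)$ the surviving prefix of $a$ and $g(b)$ the surviving suffix of $b$.

All that was used is that the letters of $ab$ are copied from $a$ and $b$ according to one of polynomially many rules. We show that every definable operation acts on codes in this way.

\paragraph{Strategy:}
The envelope theorem produces codes for the value of an operation as specializations of a tower. The values on the base of the tower are copied from the arguments, but the values on the floors are very long. We replace them by copied values, one floor at a time. This is possible because the set of codes of a given element is Diophantine, up to inequations. On a free or surface floor, any retraction preserves the Diophantine condition. On an Abelian floor, an exponent can be reduced modulo a fixed integer.

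\paragraph{Paper structure:}
Section \ref{MT} defines codes and recalls what we need from stability. Section \ref{Copying} is elementary combinatorics on words, apart from one use of equationality. Section \ref{Towers} recalls towers and envelopes. Section \ref{MainProof} proves the two theorems.

\section{Some model theory}\label{MT}

Formulas may have parameters in $\F$, and a single letter may denote a tuple.

\subsection{Imaginaries}\label{Imag}

\begin{definition}
A formula is \emph{Diophantine} if it has the form $\exists w\,(\Sigma=1)$, where $\Sigma=1$ is a finite system of equations. It is \emph{open} if it is a finite conjunction of inequations. A formula $U(y,y')$ is \emph{admissible} if it is a finite disjunction of formulas
$$D(y,y')\wedge O(y)\wedge O'(y'),$$
with $D$ Diophantine and $O,O'$ open.
\end{definition}

Up to equivalence, admissible formulas are closed under $\wedge$ and $\vee$. Consider the following equivalence relations, where $m,n$ are fixed integers:
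\begin{itemize}
\item equality on $\F$;
\item $b\sim b'$ if $b=b'=1$, or if $b,b'\ne1$ and $[b,b']=1$;
\item $(a,b)\sim(a',b')$ if $b=b'=1$, or if $b,b'\neq1$, $[b,b']=1$ and $a'=\gamma^ma\gamma^n$ for some $\gamma\in C_\F(b)$;
\item $(a,b,c)\sim(a',b',c')$ if $1\in\{a,c\}\cap\{a',c'\}$, or if $a,a',c,c'\ne1$, $[a,a']=[c,c']=1$ and $b'=\gamma^mb\delta^n$ for some $\gamma\in C_\F(a)$ and $\delta\in C_\F(c)$.
\end{itemize}
A \emph{basic} relation is a finite product of these, possibly taken up to simultaneous conjugation. Every basic relation is admissible, since $\gamma$, $\delta$ and the conjugator are quantified existentially and occur in no inequation. We use nothing else about the list.

\begin{fact}[Sela {\cite[Theorem 4.4]{Sela9}}]\label{EI}
Let $A$ be a set interpretable in $\F$. There are a finite product $S$ of basic relations, an integer $k$, and a definable injective map which assigns to each $a\in A$ a nonempty set of at most $k$ classes of $S$.
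\end{fact}

Early versions of \cite{Sela9} omitted some basic relations. The list above follows Sela's correction, as recorded in \cite[Section 3.1]{Sklinos}.

Fix such a map. A \emph{code} of $a\in A$ is a tuple $y=(y_1,\dots,y_k)$ whose $S$-classes list, possibly with repetitions, the set assigned to $a$. The relation ``$y$ is a code of $a$'' is definable. The codes of $a$ form exactly one class of the equivalence relation
$$E(y,y'):=\bigwedge_i\bigvee_j S(y_i,y'_j)\ \wedge\ \bigwedge_j\bigvee_i S(y_i,y'_j),$$
and $E$ is admissible. For a tuple $y$ from $\F$, let $\norm y$ be two plus the sum of the lengths of its entries. Then $\ell(a)$ is the minimum of $\norm y$ over the codes $y$ of $a$.

\subsection{Stability}

\begin{fact}[Sela {\cite[Sections 2 and 5]{Sela8}}]\label{Stable}
The theory of $\F$ is stable. Moreover, every Diophantine formula $D(v,x)$ is equational: there is a bound on the length of strictly decreasing chains
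$$D(\F,c_1)\supsetneq D(\F,c_1)\cap D(\F,c_2)\supsetneq\cdots.$$
\end{fact}

\begin{fact}\label{Fields}
An infinite ultraproduct of finite fields is unstable \cite{Duret}. In an infinite stable field of characteristic $p>0$, the map $\xi\mapsto\xi^p-\xi$ is onto (Scanlon; see \cite{KSW}).
\end{fact}

\section{Copying letters}\label{Copying}

We identify elements of $\F$ with reduced words. The \emph{shape} of a tuple is the list of the lengths of its entries. A \emph{position} is a place in one of these words.

\subsection{Copying relations}

\begin{definition}
A \emph{rule} prescribes the shapes of two tuples $a$ and $b$, and assigns to each position of $b$ either a fixed letter, or a position of $a$ and a sign. The pair $(a,b)$ \emph{obeys} the rule if it has the prescribed shapes and each letter of $b$ is the fixed letter, or the indicated letter of $a$ raised to the indicated sign.

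A relation $R\subseteq\F^m\times\F^n$ is \emph{copying} if there is $C$ such that:
\begin{itemize}
\item $\norm b\le C\norm a$ for all $(a,b)\in R$;
\item for each $L\ge2$ there is a set of at most $L^C$ rules such that every $(a,b)\in R$ with $\norm a\le L$ obeys one of them.
\end{itemize}
\end{definition}

\begin{lemma}\label{Closure}\
\begin{itemize}
\item[(a)] Finite unions and composites of copying relations are copying. If $R$ and $R'$ are copying, so is $\{(a,(b,b')):(a,b)\in R,\ (a,b')\in R'\}$.
\item[(b)] The graph of a map given by words with coefficients in $\F$ is copying.
\item[(c)] For fixed $k$, the relation $\{(\rho^e,\rho^t):\rho\ne1,\ e\ge1,\ 0\le t\le ke\}$ is copying.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because rules can be composed and juxtaposed. For (b) it then suffices to treat projections, constants, inverses and products of two elements. The first three are clear, and a rule for $ab$ is determined by $(|a|,|b|,|ab|)$. For (c), write $\rho=p\rho_0p^{-1}$ without cancellation, with $\rho_0$ cyclically reduced. Then $|\rho^t|\le k|\rho^e|$, and a rule is determined by $(|p|,|\rho_0|,e,t)$.
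\end{proof}

\subsection{Threads}

A system is \emph{triangular} if each of its equations has the form $x_1x_2x_3=1$, where the $x_i$ are variables or their inverses, or the form $x=g$ with $g\in\F$. In the second case we call $x$ a \emph{constant}. Every finite system becomes triangular after we add variables for its coefficients and for the prefixes of its words.

If $x_1x_2x_3=1$ in $\F$, there are words $p_1,p_2,p_3$ such that
\begin{equation}\label{Tripod}
x_1=p_1p_2^{-1},\qquad x_2=p_2p_3^{-1},\qquad x_3=p_3p_1^{-1}
\end{equation}
without cancellation. The lengths of the $p_i$ are determined by those of the $x_i$. Matching the two copies of each $p_i$ pairs off the positions of $x_1,x_2,x_3$.

Given a solution of a triangular system, these pairings generate an equivalence relation on its positions, whose classes we call \emph{threads}. The letters on a thread are equal up to inversion. The threads, and the relative signs along each of them, depend only on the shape of the solution.

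\begin{lemma}\label{Threads}
Let $\Sigma=1$ be a triangular system.
\begin{itemize}
\item[(a)] Take two solutions of the same shape. Using the letters of the first on some threads, and those of the second on all other threads, gives a solution.
\item[(b)] Suppose that a thread of a solution meets no constant and carries the letters $\lambda^{\pm1}$. Replacing them by $\tau^{\pm1}$ gives a solution in $\F*\langle\tau\rangle$ which does not lie in $\F$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases paired letters still cancel and the constants keep their values. In (b) the new words are reduced, because $\tau\mapsto\lambda$ sends them letter by letter to reduced words. One of them contains $\tau^{\pm1}$.
\end{proof}

\subsection{Powers}

Embed $\F$ in $SL_2(\R)$ as a Schottky group. Sets defined by open formulas are then traces of Zariski open sets. So any union of such sets in $\F^n$ is a finite subunion; this is the usual proof of equational Noetherianity.

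\begin{lemma}\label{Powers}
Let $D(v,x)$ be Diophantine and $O(v,x)$ be open, where $v$ is a single variable. There are $J,M\ge1$ such that the following hold for every tuple $c$ and every $\rho\ne1$ which is not a proper power.
\begin{itemize}
\item[(a)] If $O(v,c)$ holds for some $v\in\langle\rho\rangle$, then it fails for at most $J$ elements of $\langle\rho\rangle$.
\item[(b)] For $u,v\in\F$, if $D(vu^j,c)$ holds for $0\le j\le J$, then it holds for all $j\in\Z$.
\item[(c)] If $D(\rho^t,c)$ holds for infinitely many $t$, then it holds for all $t$ in some coset of $M\Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The matrix $\rho$ has real eigenvalues $\mu^{\pm1}$ with $|\mu|>1$. For a word $w$, the entries of $w(\rho^t,c)$ are Laurent polynomials in $\mu^t$, of degree bounded by the length of $w$. So $w(\rho^t,c)=1$ holds either for all $t$ or for boundedly many.

(b) Let $T_k=\{v':D(v'u^j,c)\text{ for }0\le j\le k\}$. Apply Fact \ref{Stable} to the formula $D(v'y,x)$ with parameters $(y,x)$. If $J$ is large enough, then $T_k=T_{k+1}$ for some $k<J$, and hence $T_ku\subseteq T_k$. As $v\in T_k$, we get $D(vu^j,c)$ for all $j\ge0$. The same argument applied to $vu^J$ and $u^{-1}$ covers $j<0$.

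(c) We treat the coefficients of $D$ as part of $c$. After conjugating $c$ and $\rho$, we may then assume that $\rho$ is cyclically reduced. By \eqref{Tripod}, we may present $D$ by a system of $n$ equations $X=YZ$ between variables and their inverses, in such a way that whenever $D(v,c)$ holds there is a solution with no cancellation in any product $YZ$. The number $n$ depends only on $D$. Fix such a solution with $v=\rho^t$ and $|t|\ge3$.

Call an occurrence of $\rho^{\pm1}$ in a word \emph{inner} if it is the middle third of an occurrence of $\rho^{\pm3}$. Since $\rho$ is neither a proper power nor conjugate to $\rho^{-1}$, the word $\rho^3$ contains only the three obvious occurrences of $\rho^{\pm1}$. So distinct inner occurrences do not overlap. A \emph{run} is a maximal string of adjacent inner occurrences. It reads $\rho^k$ for some $k\ne0$, called its exponent. The word $v$ has a single run, whose exponent $k_v$ satisfies $|k_v|=|t|-2$.

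Consider an equation $X=YZ$. The inner occurrences of $Y$ and $Z$ are inner in $X$. Any other inner occurrence of $X$ lies within distance $2|\rho|$ of the junction, so there are at most four of these. Thus all runs of $X$, with at most four exceptions, are runs of $Y$ or of $Z$. An exceptional run consists of at most one run of $Y$, at most one run of $Z$, and at most four further copies of $\rho^{\pm1}$. The exponents therefore satisfy equations $k=\pm k'$, together with at most $4n$ exceptional equations
$$k=\pm k'\pm k''+e,\qquad |e|\le4,$$
in which the terms $k'$ and $k''$ may be absent. We add the equations which give the exponents of the runs of $c$ their actual values.

Let $(\kappa)$ be an integer solution of the associated homogeneous system. Replacing each run $\rho^k$ by $\rho^{k+\kappa}$ preserves all equations $X=YZ$ in $\F$ and does not change $c$. Hence $D(\rho^{t+\kappa_v},c)$ holds.

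It remains to find such solutions. Use the equations $k=\pm k'$ to identify unknowns up to sign. The signs are consistent, because the actual exponents are nonzero. Then discard the unknowns, other than $k_v$, which occur in no exceptional equation; for these we take $\kappa=0$. At most $12n+1$ unknowns remain, and the homogeneous system they satisfy belongs to a finite list depending only on $n$. The right-hand sides of the inhomogeneous system are at most $4+\norm c$ in absolute value.

If $\kappa_v=0$ in every rational solution of the homogeneous system, then $k_v$ is a linear combination of these right-hand sides, with coefficients from a finite set. This bounds $|t|$ in terms of $c$. So for large $|t|$ there is an integer solution with $\kappa_v\ne0$. Choose one such solution for each system in the list that has one, and let $M$ be a positive common multiple of the resulting values $\kappa_v$. Taking multiples of the chosen solution, we obtain $D(\rho^{t+Mj},c)$ for all $j\in\Z$.
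\end{proof}

\section{Towers, Test sequences and Envelopes}\label{Towers}

In this section all groups contain $\F$, and all morphisms are the identity on $\F$. A morphism from a finitely generated group to $\F$ is identified with the tuple of images of a fixed finite generating set.

\subsection{Solid limit groups}

Let $B$ be a limit group which is rigid or solid relative to $\langle\F,x\rangle$, where $x$ is a tuple in $B$ \cite[Section 10]{Sela1}. Call $s:B\to\F$ a \emph{base morphism} if it is rigid, or if it is strictly solid \cite[Section 1]{Sela3} and shortest in its orbit under the relative modular group. A base morphism factors through no flexible quotient of $B$. The next fact restates this, since its two clauses exclude the two kinds of flexible sequence (see \cite[Section 10]{Sela1} or \cite[Section 3]{BS}).

\begin{fact}\label{Solid}
There is $C$ such that every base morphism $s$ has the following properties:
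\begin{itemize}
\item[(i)] $\norm s\le C\norm{s(x)}$;
\item[(ii)] $s$ does not factor through a morphism $\nu:B\to\F*\langle\tau\rangle$ with $\nu(x)$ in $\F$ and $\nu(B)\ne\F$.
\end{itemize}
\end{fact}

\begin{lemma}\label{Base}
The relation $\{(s(x),s): s\text{ is a base morphism}\}$ is copying.
\end{lemma}

\begin{proof}
Limit groups are finitely presented. So, after enlarging the generating set of $B$, its morphisms are the solutions of a triangular system whose variables include $x$. By Lemma \ref{Threads}(b) and Fact \ref{Solid}(ii), every thread of a base morphism $s$ meets $s(x)$ or a constant. Hence the shape of $s$ determines a rule obeyed by $(s(x),s)$. By Fact \ref{Solid}(i), only polynomially many shapes occur with $\norm{s(x)}\le L$.
\end{proof}

\subsection{Towers and test sequences}

A \emph{tower} of height $m$ over $B$ is a limit group $G$ with a chain $B=G^0\le\dots\le G^m=G$, in which each $G^{i+1}$ is one of the following \emph{floors} over $G^i$:
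\begin{itemize}
\item a \emph{free floor} $G^i*\Z$;
\item a \emph{surface floor}, obtained by gluing a compact surface to $G^i$ along its boundary, with a retraction onto $G^i$ under which the surface group has nonabelian image;
\item an \emph{Abelian floor} $G^i*_Q(Q\times\langle z\rangle)$, where the \emph{peg} $Q$ is a maximal Abelian subgroup of $G^i$. Pegs are finitely generated.
\end{itemize}
Sela's graded completions \cite[Sections 1 and 3]{Sela2} are towers in this sense, once each level is split into single surfaces and single generators.

Given $s:B\to\F$, replace $B$ by $\F$ and push the floors forward along $s$, enlarging the image of each peg to a maximal Abelian subgroup. We call $s$ \emph{nondegenerate} if the result is a tower $G_s$ over $\F$. A \emph{closure} $G'$ of $G_s$ is a tower containing $G_s$ with the same floors, except that in each Abelian floor the generator $z$ is replaced by a generator $z'$ with $z\in Q'z'^{\,d}$. Here $d\ge1$, and $Q'$ is the corresponding peg of $G'$. A morphism $G\to\F$ \emph{extends} to $G'$ if it factors through $G\to G_s\to G'$.

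A \emph{test sequence based on $s$} is a test sequence of $G_s$, in the sense of \cite[Section 1]{Sela2}, composed with $G\to G_s$. In height $0$ it is the constant sequence $s$. We need only the following properties. The first two are part of the construction. The third is Sela's generalization of Merzlyakov's theorem, in the form for a single test sequence which its proof gives \cite[Theorem 1.18]{Sela2}; see also \cite[Section 6]{BS}.

\begin{fact}[Test sequences]\label{Test}
Let $(h_n)$ be a test sequence based on $s$ for a tower $G$ of height $m\ge1$. Let $g_n$ be the restriction of $h_n$ to $G^{m-1}$.
\begin{itemize}
\item[(i)] Every subsequence of $(h_n)$ is a test sequence, and $(g_n)$ is a test sequence for $G^{m-1}$ based on $s$.
\item[(ii)] If the top floor is a free or surface floor, then $h_n=g_n\circ r_n$ for some retraction $r_n:G\to G^{m-1}$. If it is Abelian, then $g_n$ is nontrivial on the peg for all large $n$.
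\item[(iii)] Suppose that a Diophantine formula $D(h)$ holds for every $h_n$. Then there is a closure $G'$ such that infinitely many $h_n$ extend to $G'$, and $D(h)$ holds for every $h:G\to\F$ that extends to $G'$.
\end{itemize}
\end{fact}

\begin{corollary}\label{Top}
In the situation of Fact \ref{Test}(iii), the following holds for infinitely many $n$. If the top floor is a free or surface floor, then $D(g_n\circ r)$ holds for every retraction $r:G\to G^{m-1}$. If it is Abelian, then $g_n$ is nontrivial on the peg and infinitely many extensions of $g_n$ to $G$ satisfy $D$.
\end{corollary}

\begin{proof}
Let $h'$ extend $h_n$ to $G'$, with $n$ large. We keep $h'$ fixed below the top floor of $G'$. In the first case that floor has the same generators and relations as the top floor of $G$, so we may redefine $h'$ on it by $g_n\circ r$. In the second case, choose $u$ in the peg with $g_n(u)\ne1$. We may multiply $h'(z')$ by any power of $g_n(u)$, which gives infinitely many values for $z$.
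\end{proof}

\subsection{Diophantine envelopes}

\begin{fact}[Sela {\cite[Theorem 1.5]{Sela9}}; Theorem 1.3 in earlier versions]\label{Envelope}
Let $\theta(x,y)$ be a formula. There are finitely many towers $G$, each with a distinguished tuple $y$ and a base $B$ which is rigid or solid relative to $\langle\F,x\rangle$ for a distinguished tuple $x$, with the following property. Whenever $\theta(a,\F)\ne\emptyset$, one of these towers has a nondegenerate base morphism $s$ with $s(x)=a$, and a test sequence $(h_n)$ based on $s$, such that $\theta(a,h_n(y))$ holds for all $n$.
\end{fact}

In \cite{Sela9} the test sequence lies over a strictly solid \emph{family}. As usual, we count the completion of $B$ with respect to its own Abelian decomposition among the floors of $G$. The tower $G_s$ may then be built on any member $s$ of the family (see \cite{NFCP}), and we take a shortest one.

\section{Main Proof}\label{MainProof}

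\subsection{Copied solutions}

\begin{lemma}\label{Descent}
Let $G$ be a tower, and let $U(h,c)$ be an admissible condition on a morphism $h:G\to\F$ and a tuple $c$. There is a copying relation $R$ with the following property. If $(h_n)$ is a test sequence based on $s$ and $U(h_n,c)$ holds for infinitely many $n$, then $U(h,c)$ holds for some $h$ with $(s,h)\in R$.
\end{lemma}

The point is that $R$ does not depend on $c$, which may be very long.

\begin{proof}
We argue by induction on the height $m$ of $G$. If $m=0$, take $h=s$. Let $m\ge1$. By the pigeonhole principle we may treat the disjuncts of $U$ separately, and we may ignore conditions on $c$ alone. So let $U(h,c)=D(h,c)\wedge O(h)$, with $D$ Diophantine and $O$ open. We include the defining relations of $G$ in $D$.

By Fact \ref{Test}(i), Lemma \ref{Closure}(a) and induction, it suffices to find an admissible condition $U'(g,c)$ on morphisms $g:G^{m-1}\to\F$, and a copying relation $R'$, such that:
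\begin{itemize}
\item[(1)] if a test sequence $(h_n)$ satisfies $U(h_n,c)$ for all $n$, then its restrictions $g_n$ satisfy $U'(g_n,c)$ for infinitely many $n$;
\item[(2)] if $U'(g,c)$ holds, then $U(h,c)$ holds for some $h$ with $(g,h)\in R'$.
\end{itemize}

\medskip\noindent\emph{Free and surface floors.}
Consider the open conditions $O(g\circ r)$, as $r$ ranges over all retractions $G\to G^{m-1}$. By Noetherianity there is a finite set $\mathcal R$ of retractions such that any $g$ which satisfies one of these conditions satisfies one with $r\in\mathcal R$. Put
$$U'(g,c):=\bigvee_{r\in\mathcal R}U(g\circ r,c).$$
Then (2) follows from Lemma \ref{Closure}(b). For (1), Fact \ref{Test}(ii) and $O(h_n)$ show that for each $n$ some $r\in\mathcal R$ satisfies $O(g_n\circ r)$. By Corollary \ref{Top}, for infinitely many $n$ we have $D(g_n\circ r,c)$ for every $r$.

\medskip\noindent\emph{Abelian floors.}
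Write a morphism of $G$ as $(g,v)$, where $g$ is its restriction to $G^{m-1}$ and $v$ is the image of $z$. Let $J$ and $M$ be given by Lemma \ref{Powers} for $D(g,v,c)$ and $O(g,v)$, regarded as formulas in $v$. Let $U'(g,c)$ be the disjunction, over $u$ in a finite generating set of the peg, of the formulas
$$g(u)\ne1\ \wedge\ \bigvee_{j=0}^JO\bigl(g,g(u)^j\bigr)\ \wedge\ \exists v\Bigl([v,g(u)]=1\wedge\bigwedge_{j=0}^JD\bigl(g,v\,g(u)^{Mj},c\bigr)\Bigr).$$
This is admissible. When $g(u)\ne1$, write $C_\F(g(u))=\langle\rho\rangle$ and $g(u)=\rho^e$ with $e\ge1$. The extensions of $g$ to $G$ are then the pairs $(g,\rho^t)$ with $t\in\Z$.

We prove (1). By Corollary \ref{Top}, for infinitely many $n$ there is a generator $u$ such that $g_n(u)\ne1$ and $D(g_n,\rho^t,c)$ holds for infinitely many $t$. By Lemma \ref{Powers}(c) it holds on a coset of $M\Z$, and this gives the last conjunct. The formula $O(g_n,v)$ holds for $v=h_n(z)\in\langle\rho\rangle$. By Lemma \ref{Powers}(a) it holds for one of the $J+1$ distinct elements $g_n(u)^j$, $0\le j\le J$.

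We prove (2). Let $u$ and $v=\rho^t$ witness $U'(g,c)$. By Lemma \ref{Powers}(b), $D(g,\rho^{t+eMj},c)$ holds for all $j\in\Z$. So we may assume that $0\le t<eM$. The formula $O(g,\cdot)$ holds somewhere on $\langle\rho\rangle$, so by Lemma \ref{Powers}(a) it holds at $\rho^{t+eMj}$ for some $0\le j\le J$. Thus $h=(g,\rho^{t+eMj})$ satisfies $U(h,c)$, and the exponent lies between $0$ and $M(J+1)e$. By Lemma \ref{Closure}, all pairs $(g,h)$ of this form lie in one copying relation.
\end{proof}

\begin{proposition}\label{Selection}
Let $\theta(x,y)$ be a formula and let $U(y,y')$ be admissible. Suppose that each set $\theta(a,\F)$ is a finite union of sets of the form $U(\F,c)$. Then there is a copying relation $R$ such that every nonempty $\theta(a,\F)$ contains some $b$ with $(a,b)\in R$.
\end{proposition}

\begin{proof}
Suppose that $\theta(a,\F)\ne\emptyset$, and take $G$, $s$ and $(h_n)$ from Fact \ref{Envelope}. Infinitely many $h_n(y)$ lie in the same set $U(\F,c)\subseteq\theta(a,\F)$. Lemma \ref{Descent}, applied to the condition $U(h(y),c)$, gives a morphism $h$ with $h(y)\in\theta(a,\F)$. Each of the steps
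$$a\ \longmapsto\ s\ \longmapsto\ h\ \longmapsto\ h(y)$$
lies in a copying relation independent of $a$, by Lemmas \ref{Base}, \ref{Descent} and \ref{Closure}(b) respectively. Let $R$ be the union of the composites over the finitely many towers.
\end{proof}

\begin{corollary}\label{Short}\
\begin{itemize}
\item[(a)] For every finite system $\Sigma(x,w)=1$ there is $C$ such that, if $\Sigma(a,w)=1$ has a solution, then it has one with $\norm w\le C\norm a$.
\item[(b)] Let $A$ be interpretable in $\F$, and let $\Gamma\subseteq A^n\times A$ be definable, with every fibre $\Gamma(a_1,\dots,a_n)$ finite and nonempty. There is a copying relation which relates each tuple of codes of $a_1,\dots,a_n$ to a code of some $b\in\Gamma(a_1,\dots,a_n)$. In particular, $\ell(b)\le C\max_i\ell(a_i)$ for some such $b$, where $C$ depends only on $\Gamma$ and the coding.
\end{itemize}
\end{corollary}

\begin{proof}
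Apply Proposition \ref{Selection}. For (a), take both $\theta$ and $U$ to be the system itself. For (b), take $U=E$, and let $\theta(x,y)$ say that $x$ lists codes of some $a_1,\dots,a_n$ and that $y$ is a code of an element of $\Gamma(a_1,\dots,a_n)$.
\end{proof}

\subsection{Product sets}

\begin{proof}[Proof of Theorem \ref{Growth}]
Part (i) is contained in Corollary \ref{Short}(b). For (ii), fix a shortest code $c(a)$ of each $a\in A$. By Corollary \ref{Short}(b), for all $a,b\in V$ we can choose a code $d(a,b)$ of $ab$ which is related to $(c(a),c(b))$ by a fixed copying relation. Both $d(a,b)$ and $c(ab)$ have size at most a constant times $L$.

These two tuples are $E$-equivalent, so they satisfy one of the disjuncts
$$\exists w\,\bigl(\Sigma(y,y',w)=1\bigr)\wedge O(y)\wedge O'(y')$$
of $E$, where we may take $\Sigma$ triangular. By Corollary \ref{Short}(a), choose a witness $w(a,b)$ of size at most a constant times $L$.

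To the pair $(a,b)$ we attach three data: the rule by which $d(a,b)$ is copied, the disjunct, and the shape of the solution $(d(a,b),c(ab),w(a,b))$. These take at most $N=L^{C_0}$ values, where $C_0$ is independent of $V$ and $L$. Hence they are constant on some $P\subseteq V\times V$ with $|P|\ge|V|^2/N$. In particular, all pairs in $P$ give the same threads.

Call a position of $y$ \emph{visible} if its thread meets $y'$. The rule assigns to each visible position a fixed letter, a position of $c(a)$, or a position of $c(b)$. Let $f(a)$ list the letters of $c(a)$ at the positions so assigned, and define $g(b)$ in the same way. (On elements which do not occur in $P$, define $f$ and $g$ arbitrarily.) Then $(f(a),g(b))$ and the visible letters of $d(a,b)$ determine each other.

We check the hypothesis of Proposition \ref{Counting}. Let $(a,b),(a',b')\in P$. If $ab=a'b'$, then $c(ab)=c(a'b')$. So $d(a,b)$ and $d(a',b')$ have the same visible letters, and $f(a)=f(a')$ and $g(b)=g(b')$.

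Conversely, suppose that $d(a,b)$ and $d(a',b')$ have the same visible letters. Use the solution for $(a',b')$ on the threads which meet $y'$, and the solution for $(a,b)$ on all other threads. By Lemma \ref{Threads}(a) this is a solution of $\Sigma=1$, and it has $y=d(a,b)$ and $y'=c(a'b')$. The conditions $O(y)$ and $O'(y')$ hold as well, since each involves only one of the two tuples. Therefore $d(a,b)$ and $c(a'b')$ are $E$-equivalent, that is, $ab=a'b'$.

Proposition \ref{Counting} now gives $|V\cdot V|\ge|V|^2/(4N^2)\ge|V|^2/L^{2C_0+2}$.
\end{proof}

\subsection{Fields}

\begin{proof}[Proof of Theorem \ref{Main}]
Suppose that some formulas, with a tuple of parameters, interpret an infinite field in a model of the theory. For every $n$, the same formulas with suitable parameters from $\F$ interpret a field with at least $n$ elements. If all these fields were finite, an ultrapower of $\F$ would interpret an infinite ultraproduct of finite fields, contrary to Facts \ref{Stable} and \ref{Fields}. So an infinite field $K$ is interpretable in $\F$, and $K$ is stable.

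We construct finite sets $V_j\subseteq K$ such that, writing $L_j$ for the maximum of $\ell$ on $V_j$,
\begin{equation}\label{Sets}
|V_j|\ge2^{2^j},\qquad|V_j+V_j|\le2|V_j|,\qquad L_{j+1}\le C_1L_j,
\end{equation}
with $C_1$ independent of $j$.

If $K$ has characteristic zero, let $V_j=\{0,1,\dots,2^{2^j}\}$. Every element of $V_{j+1}$ has the form $ab+c$ with $a,b,c\in V_j$, so \eqref{Sets} follows from Theorem \ref{Growth}(i).

If $K$ has characteristic $p>0$, we take $V_j$ to be a subfield with $p^{p^j}$ elements, starting with the prime field. The map $\xi\mapsto\xi^p-\xi$ is not injective on $V_j$, so it misses some $a\in V_j$. By Fact \ref{Fields} and Corollary \ref{Short}(b), the equation $\xi^p-\xi=a$ has a root $\xi\in K$ with $\ell(\xi)$ at most a constant times $L_j$. The field $V_{j+1}=V_j(\xi)$ has degree $p$ over $V_j$. Its elements are the sums $\sum_{i<p}a_i\xi^i$ with $a_i\in V_j$, so \eqref{Sets} follows again from Theorem \ref{Growth}(i).

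Applying Theorem \ref{Growth}(ii) to $(K,+)$, we obtain
$$2^{2^j}\le|V_j|\le2L_j^{\,C}\le2\bigl(L_0C_1^{\,j}\bigr)^C$$
for every $j$. This is false for large $j$.
\end{proof}

\end{document}
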